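\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Locally isotropic quadratic forms over arithmetic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
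Let $K$ be the function field of a variety of dimension $n\geq 2$ over a finite field, a nonarchimedean local field, or a number field. Assume that the characteristic is not $2$ and that the variety has a smooth point of odd degree. We construct an explicit anisotropic quadratic form over $K$ that is isotropic over the completion at every discrete valuation. Its dimension is $2^n+1$ over a finite field and $2^{n+1}+1$ otherwise. In particular, the local-global principle of Colliot-Th\'el\`ene, Parimala, and Suresh for $p$-adic curves does not extend to $p$-adic surfaces. The same construction gives counterexamples of every dimension $\geq 4$ over real surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The Hasse--Minkowski theorem decides the isotropy of a quadratic form over a global field from its isotropy over the completions. There is an analogue for the function field of a curve over a complete discretely valued field of residue characteristic $\neq 2$. Building on the patching method of Harbater--Hartmann--Krashen \cite{HHK}, Colliot-Th\'el\`ene--Parimala--Suresh \cite[Thm.~3.1]{CPS} proved that a form of dimension $\geq 3$ over such a field is isotropic once it is isotropic over the completion at every discrete valuation. Mehmeti \cite{Me} extended this to curves over more general valued fields.

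One naturally asks whether these theorems persist for varieties of higher dimension over finite, local, and global fields. The corresponding principles for Galois cohomology in top degree, conjectured by Kato, do persist, by work of Jannsen \cite{Ja} and Kerz--Saito \cite{KS}. For an $n$-fold over a nondyadic local field, for instance, they imply the local-global principle for Pfister neighbors of dimension $2^{n+1}+1$.

We show that the principle for arbitrary forms fails, in exactly this dimension, for every $n\geq 2$. Our ground field $k$ has characteristic $\neq 2$ and is one of the following:
\begin{enumerate}
\item[(i)] a finite field;
\item[(ii)] a field $\kappa((s))$ with $\kappa$ algebraically closed;
\item[(iii)] a nonarchimedean local field, possibly dyadic;
\item[(iv)] a number field.
\end{enumerate}
Put $e=1$ in cases (i) and (ii), and $e=2$ in cases (iii) and (iv).

\begin{theoremintro}\label{thm:main}
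Let $K$ be the function field of an integral $k$-variety of dimension $n\geq 2$ having a smooth closed point of odd degree. There is an anisotropic quadratic form of dimension $2^{n+e-1}+1$ over $K$ that is isotropic over the completion of $K$ at every discrete valuation, and over every real closure of $K$.
\end{theoremintro}

The theorem applies to all the rational function fields $k(x_1,\dots,x_n)$ with $n\geq2$. Example~\ref{ex:padic} writes down the form, of dimension $9$, over $\Q_p(x,y)$. We in fact prove isotropy over the henselization at every nontrivial valuation, of any rank, asking only in cases (ii) and (iii) that its valuation ring contain that of $k$. Over a finite field the hypothesis on points is harmless, and we find that global fields are the only infinite finitely generated fields of odd characteristic satisfying the Hasse--Minkowski theorem (Corollary~\ref{cor:charp}). Over the other ground fields we do not treat varieties of even index. Nor do we determine all the dimensions in which the principle fails.

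Over the real numbers, the construction yields forms of unbounded dimension.

\begin{theoremintro}\label{thm:real}
Let $K$ be a formally real function field in two variables over $\R$. For every $N\geq 4$ there is an anisotropic quadratic form of dimension $N$ over $K$ that is isotropic over the completion at every discrete valuation, and over every real closure.
\end{theoremintro}

The earlier counterexamples in higher transcendence degree that we know of concern algebraically closed or real closed ground fields. The closest are those of Auel--Suresh \cite{AS}. They have dimension $2^n$ in $n$ variables over an algebraically closed field that is not algebraic over a finite field, and they come from nonzero unramified cohomology in top degree on a double cover. Over finite and nondyadic local fields such classes vanish, by \cite{KS}, so a different obstruction is needed. Over $\R(x,y)$, a counterexample of dimension $4$ goes back to Cassels--Ellison--Pfister \cite{CEP}.

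Our obstruction is elementary. By the Amer--Brumer theorem, the generic member of a pencil of quadrics is isotropic exactly when the base locus has a rational point. Over a global field $F$, this is the classical way to turn an intersection of two quadrics violating the Hasse principle into a counterexample over $F(w)$; see Colliot-Th\'el\`ene--Coray--Sansuc \cite{CCS}. In \S\ref{sec:pencils} we consider pencils whose base locus is a union of two quadrics. In \S\ref{sec:supports} we find, over a rational function field $F$ of any positive transcendence degree over $k$, two anisotropic quadrics such that at each valuation at least one has a point. They are built from two symbols that are never locally nontrivial at the same valuation, an idea due to Colliot-Th\'el\`ene--Ojanguren \cite{CO}.

It remains to see that the special members of the pencil are isotropic. In cases (i)--(iii) this follows from known bounds on the $u$-invariant (\S\ref{sec:failure}). Over number fields we use no such bound. Instead, in \S\ref{sec:number}, we find a subform whose isotropy can be tested over its discriminant extension, the test used in \cite[\S6]{APS} and \cite{AS}, and we apply the cohomological Hasse principle there. Theorem~\ref{thm:real} is proved in \S\ref{sec:real}.

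\section{Pencils with reducible base locus}\label{sec:pencils}

All fields have characteristic $\neq 2$. Valuations are written additively and may have any rank. We write $L_v$ for the henselization of a field $L$ at a valuation $v$; if $v$ is discrete, it embeds in the completion. We use two forms of Hensel's lemma. First, $1+z$ is a square in $L_v$ if $v(z)>v(4)$. Second, if $v(2)=0$, a diagonal form with unit entries and isotropic reduction is isotropic over $L_v$.

We write $\pf{z_1,\dots,z_r}=\qf{1,-z_1}\otimes\dots\otimes\qf{1,-z_r}$. The \emph{pure part} $\pi'$ of a Pfister form $\pi$ is defined by $\pi=\qf{1}\perp\pi'$. An isotropic Pfister form is hyperbolic, and the nonzero values of a Pfister form are its similarity factors; see \cite{EKM}. In particular, $\pi$ represents $c$ whenever $\pi\otimes\pf{c}$ is hyperbolic. We also recall the following standard fact.

\begin{lemma}\label{lem:disc}
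Let $\pi$ be a Pfister form of dimension $\geq 4$ over $L$ and let $\lambda\in L^\times$. Then $\pi'\perp\qf{\lambda}$ is isotropic if and only if $\pi$ is hyperbolic over $L(\sqrt\lambda)$.
\end{lemma}

\begin{proof}
The forms $\pi'\perp\qf{\lambda}$ and $\pi$ agree over $L(\sqrt\lambda)$, which gives one implication. Conversely, if $\pi$ is hyperbolic over $L$, then $\pi'$ is isotropic because $\dim\pi'>\frac12\dim\pi$. If $\pi$ is anisotropic and becomes hyperbolic over $L(\sqrt\lambda)$, then it has a subform $c\qf{1,-\lambda}$. Since $c\pi\cong\pi$, it also contains $\qf{1,-\lambda}$. Hence $\pi'$ represents $-\lambda$ by cancellation.
\end{proof}

\begin{defin}\label{def:q}
Let $\psi$ be a nondegenerate form over a field $F$, let $a,b\in F^\times$, and let $w$ be an indeterminate. Define a form over $F(w)$ by
$$
q(\psi,a,b)=\psi\perp(aX^2+2wXY+bY^2)\;\cong\;\psi\perp\qf{a,\,a(ab-w^2)}.
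$$
\end{defin}

This form contains both $\psi\perp\qf{a}$ and $\psi\perp\qf{b}$.

\begin{prop}\label{prop:pencil}
Let $q=q(\psi,a,b)$.
\begin{enumerate}
\item[(a)] If $\psi\perp\qf{a}$ and $\psi\perp\qf{b}$ are anisotropic over $F$, then $q$ is anisotropic over $F(w)$.
\item[(b)] Suppose that $\psi\perp\qf{a}$ is isotropic over $F(\sqrt{ab})$, and that
$$
q_\theta=\psi\perp(aX^2+2\theta XY+bY^2)
$$
is isotropic over $F(\theta)$ for every $\theta$ algebraic over $F$ with $\theta^2\neq ab$. Then $q$ is isotropic over $F(w)_v$ for every nontrivial valuation $v$ that is trivial on $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ and $g$ be quadratic forms, possibly degenerate, on the same $F$-vector space. The Amer--Brumer theorem \cite{Br}, \cite[Thm.~17.14]{EKM} says that $f+wg$ has a nontrivial zero over $F(w)$ if and only if $f$ and $g$ have a common nontrivial zero over $F$. Apply it with $f=\psi\perp\qf{a,b}$ and $g=2XY$. A common zero has $Y=0$ or $X=0$, so it is a zero of $\psi\perp\qf{a}$ or of $\psi\perp\qf{b}$. This proves (a).

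In (b), the valuation $v$ corresponds to a closed point of $\P^1_F$. At $w=\infty$, the element $ab-w^2=-w^2(1-ab/w^2)$ is minus a square in $F(w)_v$, so $q$ contains a hyperbolic plane. At any other point, let $\theta$ be the residue of $w$. If $\theta^2=ab$, apply Hensel's lemma to the subform $\psi\perp\qf{a}$. Otherwise apply it to $q$, whose reduction is $q_\theta$.
\end{proof}

As in \cite{AS}, Springer's theorem on extensions of odd degree reduces our problem to rational function fields.

\begin{lemma}\label{lem:odd}
Let $K$ be the function field of an integral variety of dimension $n\geq 1$ over any field $k$, having a smooth closed point $P$ of odd degree. Then $K$ is a finite extension of odd degree of a purely transcendental extension of $k$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be regular parameters at $P$, and let $F=k(z_1/z_n,\dots,z_{n-1}/z_n)$. The order of vanishing at $P$ is a discrete valuation of $K$. Its residue field is the rational function field over $k(P)$ in the residues of the $z_i/z_n$, for $i<n$. Therefore $F/k$ is purely transcendental of transcendence degree $n-1$, the valuation is trivial on $F$, and it defines a place $D$ of $K/F$ of degree $[k(P):k]$. By Riemann--Roch, for a large odd integer $j$ there is $w\in K$ with polar divisor $jD$. Then $[K:F(w)]=j[k(P):k]$ is odd.
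\end{proof}

\section{Pfister forms with disjoint supports}\label{sec:supports}

From here through \S\ref{sec:number}, the field $k$ is of one of the types (i)--(iv).

\begin{defin}
A valuation of an extension of $k$ is \emph{admissible} if it is nontrivial and, in cases (ii) and (iii), is nonnegative on the valuation ring of $k$.
\end{defin}

Every discrete valuation $v$ is admissible. To see this in cases (ii) and (iii), let $\mm$ be the maximal ideal of the valuation ring of $k$, generated by $\varpi$. The group $1+\mm$ is $\ell$-divisible for primes $\ell$ other than the residue characteristic, so $v$ vanishes on it. Hence $v\geq 0$ on $\mm$. If $u$ is a unit, then $v(u^j\varpi)\geq 0$ for all $j\in\Z$, so $v(u)=0$.

Fix an anisotropic $e$-fold Pfister form $\rho$ over $k$ and an element $\delta\in k^\times$ as follows.
\begin{enumerate}
\item[(i)] $\rho$ is the norm form of the quadratic extension of $k$, and $\delta=1$.
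\item[(ii)] $\rho=\pf{s}$ and $\delta=s$.
\item[(iii)] $\rho$ is the norm form of the quaternion division algebra over $k$, and $\delta\in 4\mm$.
\item[(iv)] Choose two nondyadic finite primes $\pp_1,\pp_2$ of $k$. Then $\rho$ is the norm form of the quaternion algebra ramified at these two places only, and $\delta\in\pp_1\pp_2$.
\end{enumerate}
In each case $\delta^2\neq -1$. Moreover, for an admissible valuation $v$ of an extension $L/k$,
\begin{equation}\label{eq:delta}
\text{if $v$ is nontrivial on $k$ and $\rho$ is anisotropic over $L_v$, then } v(\delta)>v(4)\geq 0.
\end{equation}

In cases (i)--(iii), let $L/k$ be finitely generated of transcendence degree $\leq d$. Then
\begin{equation}\label{eq:u}
\text{every form over $L$ of dimension $>2^{d+e}$ is isotropic.}
\end{equation}
For $p$-adic fields this is Leep's theorem \cite{Le}, valid for all $p$. In the other cases $L$ is a $C_{d+e}$-field \cite{La}. The following weaker statement also holds over number fields.

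\begin{lemma}\label{lem:vanish}
Let $L/k$ be finitely generated of transcendence degree $<j$. Then $\rho\otimes\pf{z_1,\dots,z_j}$ is hyperbolic for all $z_1,\dots,z_j\in L^\times$.
\end{lemma}

\begin{proof}
By \eqref{eq:u} we may assume that $k$ is a number field. Then $L(\sqrt{-1})$ has cohomological $2$-dimension at most $j+1$, so $I^{j+2}L(\sqrt{-1})=0$ by the Milnor conjectures \cite{Vo}, \cite{OVV}. This implies that $I^{j+2}L$ is torsion-free \cite[\S35]{EKM}. Our form lies in $I^{j+2}L$. It is torsion because $\rho$ is hyperbolic at every real place.
\end{proof}

Let $m\geq 0$, let $k_0=k(x_1,\dots,x_m)$, and let $F=k_0(t)$. Define
\begin{equation}\label{eq:data}
\ep=\delta\prod_{i=1}^m\frac{16\,x_i}{(1-x_i)^2},\qquad a=1+\frac{\ep}{t},\qquad b=1-\ep t,
\end{equation}
together with the forms
\begin{equation}\label{eq:forms}
\sigma=\rho\otimes\pf{x_1,\dots,x_m},\qquad \pi=\sigma\otimes\pf{ab},\qquad \psi=\pi'=\sigma'\perp(-ab)\sigma.
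\end{equation}
The form $\sigma$ is anisotropic over $k_0$, and $\dim\pi=2^{m+e+1}\geq 4$. On $\P^1_{k_0}$, the divisor of $a$ is supported on $\{0,-\ep\}$ and that of $b$ on $\{\infty,1/\ep\}$. These sets are disjoint because $\ep^2\neq -1$.

\begin{theorem}\label{thm:pair}
The forms $\psi\perp\qf{a}$ and $\psi\perp\qf{b}$ are anisotropic over $F$. For every admissible valuation $v$ of $F$, at least one of them is isotropic over $F_v$.
\end{theorem}

The element $\ep$ has been chosen to be small wherever $\sigma$ is locally anisotropic.

\begin{lemma}\label{lem:small}
Let $v$ be an admissible valuation of $F$ that is nontrivial on $k_0$. If $\sigma$ is anisotropic over $F_v$, then
$$
v(\ep)\;\geq\; v(\delta)+\sum_{i=1}^m|v(x_i)|\;>\;v(4).
$$
\end{lemma}

\begin{proof}
No $x_i$ is a square in $F_v$, so $v(1-x_i)\leq v(4)$. Thus $16x_i/(1-x_i)^2$ has valuation $\geq 0$ when $v(x_i)=0$. When $v(x_i)\neq 0$, its valuation is $v(16)+|v(x_i)|$. This gives the first inequality.

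The second follows from \eqref{eq:delta} if $v$ is nontrivial on $k$. If $v$ is trivial on $k$, we must show that some $v(x_i)\neq0$. Suppose that all the $x_i$ are units. Since $v$ is nontrivial on $k_0$, their residues generate an extension of $k$ of transcendence degree $<m$. By Lemma~\ref{lem:vanish}, the reduction of $\sigma$ is hyperbolic. Then $\sigma$ is isotropic over $F_v$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $v$ be an admissible valuation of $F$. The form $\psi\perp\qf{a}$ is isotropic over $F_v$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma$ is isotropic over $F_v$;
\item[(b)] $b$ is a square in $F_v$;
\item[(c)] $v$ is trivial on $k_0$ and $v(b)=0$.
\end{enumerate}
The same holds with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma$ represents $b$ over $F_v$, for then $(-ab)\sigma$ represents $-a$. This is clear in (a) and (b). In (c), the residue field is finite over $k_0$. So $\sigma\otimes\pf{b}$ is hyperbolic over $F_v$, by Lemma~\ref{lem:vanish} and Hensel's lemma.
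\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
At $t=\infty$, the function $a$ takes the value $1$ and $b$ has a simple pole. The two residue forms of
$$
\psi\perp\qf{a}=(\sigma'\perp\qf{a})\perp(-ab)\sigma
$$
at this point are therefore $\sigma$ and a scalar multiple of $\sigma$. Both are anisotropic over $k_0$, so $\psi\perp\qf{a}$ is anisotropic. At $t=0$, the function $b$ takes the value $1$ and $a$ has a simple pole, so the same argument applies to $\psi\perp\qf{b}$.

Let $v$ be admissible. If $v$ is trivial on $k_0$, then $a$ or $b$ is a unit, and Lemma~\ref{lem:local}(c) applies. If $v$ is nontrivial on $k_0$, then by Lemmas~\ref{lem:local}(a) and \ref{lem:small} we may assume that $v(\ep)>v(4)$. Now $b$ is a square in $F_v$ if $v(t)\geq 0$, and $a$ is a square in $F_v$ if $v(t)\leq 0$. In either case Lemma~\ref{lem:local}(b) applies.
\end{proof}

\section{Failure of the local-global principle}\label{sec:failure}

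We keep the notation \eqref{eq:data} and \eqref{eq:forms}. The last ingredient concerns the special members $q_\theta$ of the pencil.

\begin{prop}\label{prop:fibers}
Let $E=F(\theta)$ be a finite extension of $F$, with $\theta^2\neq ab$. Then $q_\theta$ is isotropic over $E$.
\end{prop}

In cases (i)--(iii) this follows from \eqref{eq:u}, since $\dim q_\theta=2^{m+e+1}+1$ and $E/k$ has transcendence degree $m+1$. Case (iv) is proved in \S\ref{sec:number}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=n-2$. By Lemma~\ref{lem:odd}, we may view $K$ as an extension of odd degree of $F(w)=k(x_1,\dots,x_m,t,w)$. The form $q=q(\psi,a,b)$ has dimension $2^{n+e-1}+1$. It is anisotropic over $F(w)$ by Theorem~\ref{thm:pair} and Proposition~\ref{prop:pencil}(a). By Springer's theorem it remains anisotropic over $K$.

Let $v$ be an admissible valuation of $K$. Its restriction to $F(w)$ is admissible, and $F(w)_v$ embeds in $K_v$. If $v$ is nontrivial on $F$, then one of the subforms $\psi\perp\qf{a}$ and $\psi\perp\qf{b}$ of $q$ is isotropic over $F_v$, by Theorem~\ref{thm:pair}. If $v$ is trivial on $F$, we apply Proposition~\ref{prop:pencil}(b). Its first hypothesis holds because $\pi$ is hyperbolic over $F(\sqrt{ab})$ and has dimension $\geq 4$, so that $\psi$ is isotropic there. Its second hypothesis is Proposition~\ref{prop:fibers}. Thus $q$ is isotropic over $K_v$ in both cases.

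The field $K$ can have real closures only in case (iv). The form $\rho$ is hyperbolic over each of them, so $\sigma$, $\psi$, and $q$ are isotropic there.
\end{proof}

\begin{example}\label{ex:padic}
Let $p$ be an odd prime and $u\in\Z_p^\times$ a nonsquare. Put $a=1+p/x$ and $b=1-px$. The nine-dimensional form
$$
\qf{-u,\,-p,\,up}\;\perp\;(-ab)\qf{1,\,-u,\,-p,\,up}\;\perp\;\qf{a,\;a(ab-y^2)}
$$
is anisotropic over $\Q_p(x,y)$, and is isotropic over the completion at every discrete valuation. This is the case $m=0$, $\delta=p$ of the construction.
\end{example}

\begin{cor}\label{cor:charp}
Let $K$ be an infinite finitely generated field of odd characteristic. The local-global principle for isotropy with respect to discrete valuations holds for all forms of dimension $\geq 3$ over $K$ if and only if $K$ is a global field.
\end{cor}

\begin{proof}
For global fields this is the Hasse--Minkowski theorem. Otherwise $K$ is the function field of a smooth geometrically integral variety of dimension $\geq 2$ over a finite field. This variety has a closed point of odd degree by the Lang--Weil estimates, so Theorem~\ref{thm:main} applies.
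\end{proof}

\section{Special members of the pencil over number fields}\label{sec:number}

In this section $k$ is a number field, and we prove Proposition~\ref{prop:fibers}. We look for a value $\lambda$ of $aX^2+2\theta XY+bY^2$ such that $E(\sqrt\lambda)$ splits $\pi$. By the following known consequence of the cohomological Hasse principle, it is enough to arrange this locally. Dittmann--Pop \cite{DP} use a similar statement.

\begin{lemma}\label{lem:hasse}
Let $L/k$ be finitely generated of transcendence degree $d$, and let $\tau=\rho\otimes\pf{z_1,\dots,z_d}$ with $z_i\in L^\times$. If $\tau$ is hyperbolic over $L_v$ for every nontrivial valuation $v$ of $L$, then $\tau$ is hyperbolic.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is anisotropic. By the Milnor conjectures \cite{Vo}, \cite{OVV}, its symbol $\alpha\in H^{d+2}(L,\Z/2)$ is nonzero, and remains so in $H^{d+2}(L,\Q/\Z(d+1))$. Write $L=k'(V)$ with $V$ geometrically integral over a finite extension $k'/k$. Jannsen's theorem \cite[Thm.~0.1]{Ja} states that
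$$
H^{d+2}(k'(V),\Q/\Z(d+1))\longrightarrow\prod_{\pp}H^{d+2}(k'_\pp(V),\Q/\Z(d+1))
$$
is injective, where $k'_\pp$ runs over the completions of $k'$ at all places. So $\alpha$ is nonzero over some $k'_\pp(V)$. Then $\rho$ is anisotropic over $k'_\pp$, so $\pp$ lies above $\pp_1$ or $\pp_2$. In particular $\pp$ is finite and nondyadic.

By Gabber's theorem on alterations of degree prime to $2$ \cite[Thm.~2.4]{IT}, some extension $L'$ of $k'_\pp(V)$ of odd degree is the function field of a regular scheme $\mathcal V$, projective and flat over the ring of integers of $k'_\pp$. The class $\alpha$ remains nonzero over $L'$. By Kerz--Saito \cite[Thm.~0.4]{KS}, the Kato complex of $\mathcal V$ with $\Z/2$-coefficients is exact. In particular, the residue map
$$
H^{d+2}(L',\Z/2)\longrightarrow\bigoplus_{\xi\in\mathcal V^{(1)}}H^{d+1}(\kappa(\xi),\Z/2)
$$
is injective. Hence $\alpha$ has nonzero residue at some discrete valuation $v'$ of $L'$. The entries of $\alpha$ lie in $L$ and cannot all be units at $v'$, so the restriction $v$ of $v'$ to $L$ is nontrivial. Since $L_v$ embeds in $L'_{v'}$, the form $\tau$ is anisotropic over $L_v$.
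\end{proof}

Next we bound a function uniformly over all valuations at which a generic Pfister multiple of $\rho$ stays anisotropic.

\begin{lemma}\label{lem:bound}
Let $L=k(z_1,\dots,z_d)$ be a rational function field, let $E/L$ be finite, and let $\theta\in E$. There is an integer $C\geq 0$ such that
$$
v(\theta)\geq -C\Bigl(v(\delta)+\sum_{i=1}^d|v(z_i)|\Bigr)
$$
for every valuation $v$ of $E$ for which $\rho\otimes\pf{z_1,\dots,z_d}$ is anisotropic over $L_v$.
\end{lemma}

\begin{proof}
We first claim that such a valuation is \emph{monomial}: the value of a nonzero polynomial in $k[z_1,\dots,z_d]$ is the minimum of the values of its terms.

Since $\rho$ is anisotropic over $L_v$, the restriction of $v$ to $k$ is trivial, $\pp_1$-adic, or $\pp_2$-adic. Let $\kappa$ be the residue field of this restriction. If the restriction is trivial, put $\rho_0=\rho$ and $(y_1,\dots,y_r)=(z_1,\dots,z_d)$. Otherwise $\rho\cong\pf{u,\varpi}$ over $L_v$, where $u\in k$ is a unit with nonsquare residue in $\kappa$ and $\varpi\in k$ is a uniformizer. In that case put $\rho_0=\pf{u}$ and $(y_1,\dots,y_r)=(\varpi,z_1,\dots,z_d)$. In both cases $\rho_0\otimes\pf{y_1,\dots,y_r}$ is anisotropic over $L_v$.

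The subgroup $\Lambda=\{\nu\in\Z^r: v(y^\nu)=0\}$ is a direct summand of $\Z^r$, since value groups are torsion-free. Choose a basis $\nu_1,\dots,\nu_j$ of $\Lambda$ and put $\eta_l=(-y)^{\nu_l}$, in multi-index notation. The form $\pf{y_1,\dots,y_r}$ is the orthogonal sum of the forms $\qf{(-y)^\nu}$ for $\nu\in(\Z/2)^r$. As the $\nu_l$ are independent modulo $2$, it contains $\pf{-\eta_1,\dots,-\eta_j}$. By Hensel's lemma, the reduction of $\rho_0\otimes\pf{-\eta_1,\dots,-\eta_j}$ is anisotropic. Lemma~\ref{lem:vanish}, applied over the number field or finite field $\kappa$, shows that the residues of $\eta_1,\dots,\eta_j$ are algebraically independent over $\kappa$.

A nonzero polynomial can be written as $\sum c_\nu y^\nu$, with distinct $\nu\in\Z^r$ and with $c_\nu\in k$ of value $0$. Divide the sum of its terms of minimal value by one of the monomials $y^\nu$ occurring in that sum. The result is a nonzero Laurent polynomial in the $\eta_l$ with unit coefficients from $k$. Its residue is nonzero by algebraic independence. This proves the claim.

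Write $h(v)=v(\delta)+\sum|v(z_i)|$. For a fixed $c\in k^\times$, the value $|v(c)|$ is at most a fixed multiple of $v(\delta)$, because only the primes $\pp_1$ and $\pp_2$ can occur. By the claim, each $f\in L^\times$ therefore satisfies $|v(f)|\leq C_f\,h(v)$ with $C_f$ independent of $v$. Finally, if $\theta^N+f_1\theta^{N-1}+\dots+f_N=0$ with $f_i\in L$, then $v(\theta)\geq\min\{0,v(f_1),\dots,v(f_N)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibers} for number fields]
Put
$$
g=\frac{b}{at^2}=\frac{1-\ep t}{t(t+\ep)},\qquad \lambda=a\,g^{2M}+2\theta g^M+b,
$$
where $M$ is a positive integer. The binary summand of $q_\theta$ takes the value $\lambda$ at $(g^M,1)$. So we may assume that $\lambda\neq 0$ for all $M$, and it suffices to find $M$ such that $\psi\perp\qf{\lambda}$ is isotropic over $E$.

We claim that for $M$ large, $\psi\perp\qf{\lambda}$ is isotropic over $E_v$ for every nontrivial valuation $v$ of $E$. Granting this, $\pi$ is hyperbolic over the henselization of $E(\sqrt\lambda)$ at every nontrivial valuation. It is then hyperbolic over $E(\sqrt\lambda)$ by Lemma~\ref{lem:hasse}, with $d=m+1$, and Lemma~\ref{lem:disc} finishes the proof.

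To prove the claim, we need only consider those $v$ for which $\pi$ is anisotropic over $E_v$, since otherwise $\psi$ is isotropic. For these, $v(2)=0$. We use the two expressions
\begin{equation}\label{eq:lambda}
\lambda=a\,g^{2M}\Bigl(1+\frac{2\theta}{a\,g^M}+\frac{b}{a\,g^{2M}}\Bigr)
=b\,\Bigl(1+\frac{2\theta g^M}{b}+\frac{a\,g^{2M}}{b}\Bigr).
\end{equation}

Suppose first that $v$ is trivial on $k_0$. By Lemma~\ref{lem:vanish}, the elements $a$ and $b$ are not both units. So $v$ is one of the finitely many places of $E/k_0$ above $t=0,-\ep,\infty,1/\ep$. Above $0$ and $-\ep$ we have $v(b)=0$ and $v(g)<0$. For $M$ large, the first expression in \eqref{eq:lambda} gives $\lambda\in aE_v^{\times2}$. Above $\infty$ and $1/\ep$ we have $v(a)=0$ and $v(g)>0$. For $M$ large, the second gives $\lambda\in bE_v^{\times 2}$. In both cases we conclude by Lemma~\ref{lem:local}(c).

Suppose now that $v$ is nontrivial on $k_0$. By Lemma~\ref{lem:small},
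\begin{equation}\label{eq:eps}
v(\ep)\geq v(\delta)+\sum_{i=1}^m|v(x_i)|>0.
\end{equation}
We have $F=k(x_1,\dots,x_m,a)=k(x_1,\dots,x_m,b)$. Let $C$ be a constant as in Lemma~\ref{lem:bound} that is valid for both systems of coordinates, and take $M\geq C+2$. This condition is independent of $v$.

If $v(t)\geq 0$, then $b$ is a unit and a square in $F_v$. So $\sigma\otimes\pf{a}\cong\pi$ is anisotropic over $F_v$. Put $h=v(\ep)+|v(a)|>0$. Lemma~\ref{lem:bound} and \eqref{eq:eps} give $v(\theta)\geq -Ch$. As $a$ is not a square in $F_v$, we have $v(1-a)\leq 0$, and hence $v(a/(1-a)^2)=|v(a)|$. Substituting $t=\ep/(a-1)$ gives
$$
g=\frac{b\,(1-a)^2}{\ep^2a},\qquad v(g)=-2v(\ep)-|v(a)|\leq -h.
$$
The last two terms in the first bracket of \eqref{eq:lambda} have values at least $(M-C-1)h$ and $(2M-1)h$, both positive. So $\lambda\in aE_v^{\times 2}$, and we conclude by Lemma~\ref{lem:local}(b).

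If $v(t)\leq 0$, then $a$ is a unit and a square in $F_v$, and $\sigma\otimes\pf{b}$ is anisotropic over $F_v$. With $h=v(\ep)+|v(b)|$, we again have $v(\theta)\geq -Ch$ and $v(b/(1-b)^2)=|v(b)|$. Substituting $t=(1-b)/\ep$ gives
$$
g=\frac{\ep^2b}{a\,(1-b)^2},\qquad v(g)=2v(\ep)+|v(b)|\geq h.
$$
The same estimates, applied to the second bracket of \eqref{eq:lambda}, give $\lambda\in bE_v^{\times2}$. Lemma~\ref{lem:local}(b) applies once more, and the claim is proved.
\end{proof}

\section{Real surfaces}\label{sec:real}

Over the real numbers, Witt's theorem \cite[Satz~22]{Wi} takes the place of \eqref{eq:u}. It states that over a function field in one variable over $\R$, a nondegenerate form of dimension $\geq 3$ is isotropic if it is indefinite at every ordering.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Put $F=\R(t)$. A smooth model of $K$ has a real point by the Artin--Lang theorem. By Lemma~\ref{lem:odd}, we may view $K$ as an extension of odd degree of $F(w)$. Let $q=q(\psi,a,b)$, where now
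$$
\psi=\qf{1,\dots,1}\ \text{ has dimension } N-2,\qquad a=1-t^2,\qquad b=t^2-4.
$$
Each of $a$ and $b$ is positive on some interval, so $\psi\perp\qf{a}$ and $\psi\perp\qf{b}$ are anisotropic over $F$. By Proposition~\ref{prop:pencil}(a) and Springer's theorem, $q$ is anisotropic over $K$. Since $a+b=-3$, one of $a$ and $b$ is negative at each ordering of any extension of $F$. In particular, $q$ is isotropic over every real closure of $K$.

Let $v$ be a discrete valuation of $K$. It is trivial on $\R$, because every real number is a cube. If $v$ is nontrivial on $F$, it lies above a closed point of $\P^1_\R$. At a nonreal point, $-1$ is a square in $F_v$ and $\psi$ is isotropic. At a finite real point, one of $a$ and $b$ takes a negative value, so it is minus a square in $F_v$. At infinity, $a=-t^2(1-t^{-2})$ is minus a square. In each case $q$ is isotropic over $K_v$.

If $v$ is trivial on $F$, we apply Proposition~\ref{prop:pencil}(b). Over $F(\sqrt{ab})$, the elements $a$ and $b$ have the same sign at every ordering, so $a$ is totally negative. Thus $\psi\perp\qf{a}$, which has dimension $N-1\geq 3$, is isotropic by Witt's theorem. For $\theta^2\neq ab$, the form $q_\theta$ represents $1$, $a$, and $b$. It is therefore indefinite at every ordering of $F(\theta)$, and is again isotropic by Witt's theorem.
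\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} A.~Auel, R.~Parimala, and V.~Suresh, \emph{Quadric surface bundles over surfaces}, preprint (2012); Doc. Math., Extra Volume for A.~S. Merkurjev (2015).

\bibitem{AS} A.~Auel and V.~Suresh, \emph{Failure of the local-global principle for isotropy of quadratic forms over function fields}, arXiv:1709.03707.

\bibitem{Br} A.~Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978).

\bibitem{CEP} J.~W.~S. Cassels, W.~J. Ellison, and A.~Pfister, \emph{On sums of squares and on elliptic curves over function fields}, J. Number Theory \textbf{3} (1971).

\bibitem{CCS} J.-L. Colliot-Th\'el\`ene, D.~Coray, and J.-J. Sansuc, \emph{Descente et principe de Hasse pour certaines vari\'et\'es rationnelles}, J. reine angew. Math. \textbf{320} (1980).

\bibitem{CO} J.-L. Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989).

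\bibitem{CPS} J.-L. Colliot-Th\'el\`ene, R.~Parimala, and V.~Suresh, \emph{Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. \textbf{87} (2012).

\bibitem{DP} P.~Dittmann and F.~Pop, \emph{Characterizing finitely generated fields by a single field axiom}, Ann. of Math. \textbf{198} (2023).

\bibitem{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

\bibitem{HHK} D.~Harbater, J.~Hartmann, and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009).

\bibitem{IT} L.~Illusie and M.~Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque \textbf{363--364} (2014).

\bibitem{Ja} U.~Jannsen, \emph{Hasse principles for higher-dimensional fields}, Ann. of Math. \textbf{183} (2016).

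\bibitem{KS} M.~Kerz and S.~Saito, \emph{Cohomological Hasse principle and motivic cohomology for arithmetic schemes}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem{La} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952).

\bibitem{Le} D.~B. Leep, \emph{The $u$-invariant of $p$-adic function fields}, J. reine angew. Math. \textbf{679} (2013).

\bibitem{Me} V.~Mehmeti, \emph{Patching over Berkovich curves and quadratic forms}, Compos. Math. \textbf{155} (2019).

\bibitem{OVV} D.~Orlov, A.~Vishik, and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007).

\bibitem{Vo} V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003).

\bibitem{Wi} E.~Witt, \emph{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. reine angew. Math. \textbf{176} (1937).

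\end{thebibliography}

\end{document}
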